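\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\tr}{{\rm Tr}\,}
\begin{document}

\begin{center}
{\LARGE \bf Exact, Localized and Arbitrarily Large\\[4pt]
Zero Modes of the Gravitational Action}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct smooth curved spacetimes which are exactly Minkowskian
outside a bounded region and have exactly the action of flat space in
every theory made of a function of $R$, a cosmological term and
curvature-squared terms. One metric works for all values of the couplings
at once. We also determine how large these ``universal zero modes'' can be:
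a localized deformation of Minkowski space, however strong, is a uniform
limit of them if and only if it preserves the total four-volume. The modes
can have finite duration or be stationary, but they cannot be static. In
particular, no cosmological or $R^2$ term can eliminate the large
zero-action fluctuations of Einstein gravity. The proof shows that in
Lorentzian signature the scalar curvature and the integral of
$R_{\mu\nu}R^{\mu\nu}$ can be prescribed exactly by a uniformly small,
localized change of the metric which keeps the volume element fixed.

\medskip
\noindent 04.20.-q Classical general relativity.

\noindent 04.60.-m Quantum gravity.
\end{abstract}

\section{Introduction}

The Einstein action has no definite sign, so a curved metric can have the
same phase $e^{iS}$ as flat space. Modanese \cite{mod00} called such
metrics zero modes and proposed them as candidates for macroscopic vacuum
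fluctuations. His ``dipolar'' modes are static weak fields, generated by
unphysical sources of zero total mass, and their Einstein action cancels up
to terms of order $G^2$. He found that they give a tiny contribution to an
$R^2$ term and, in general, a much larger one to a cosmological term. He
suggested that the latter might suppress them.

Exact zero modes of the pure Einstein action were found later
\cite{mod07}. They are static and spherically symmetric, with constant
$g_{00}$ and $g_{rr}=r/(r+\mu)$, and they admit deformations which keep
$\int\sqrt g\,R=0$. They have a negative-mass tail and degenerate at $r=0$.
Subsequent work sampled numerically spherically symmetric lattice metrics
with very small action, in the Einstein theory \cite{mod19,mod20} and in the
$R+R^2$ theory \cite{mod21}. These results leave open whether there are
regular, localized, exact zero modes which escape the cosmological and
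curvature-squared terms, and how far from flat space they can be.

In this work we answer both questions, without assuming weak fields or
spherical symmetry. There are smooth metrics, equal to $\eta_{\mu\nu}$
outside a bounded region, with
\[
\sqrt g\equiv1,\qquad R\equiv0,\qquad
\int\sqrt g\,R_{\mu\nu}R^{\mu\nu}
=\int\sqrt g\,R_{\mu\nu\rho\tau}R^{\mu\nu\rho\tau}=0 ,
\]
and they come uniformly close to every localized deformation of flat space
with $\sqrt g\equiv1$.

The underlying problem is that of prescribing the scalar curvature. For
Riemannian metrics, Lohkamp \cite{loh} showed that a uniformly small
deformation can lower $R$ by an almost prescribed amount; a proof by
oscillating deformations was given in \cite{art}. Exact prescription was
recently achieved by Wan \cite{wan}, by Mahamat and Rifford \cite{mr} and,
with localized deformations, by Touati and Wan \cite{tw}. These theorems
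only lower $R$, and necessarily so \cite{gro}. A localized scalar-flat
deformation of Euclidean space is in fact flat, by the positive mass
theorem \cite{sy}. For Lorentzian metrics, Nardmann \cite{nar} obtained
existence theorems by an elliptic method. In four dimensions they require a
manifold with boundary and a function which is somewhere positive.
Our theorem has no sign condition and is local. It also controls the volume
element and a quadratic curvature integral.

Two of our tools are borrowed. The first is the averaged back-reaction of
short waves, which goes back to Isaacson and Choquet-Bruhat \cite{isa,cb}
and is the mechanism of \cite{art,wan,tw}. The second is Bogovski\u{\i}'s
support-preserving inverse of the divergence \cite{cm}, which has been
adapted to double divergences in \cite{mot,ccn}. What is specific to our
argument is the use of two families of off-shell waves whose back-reactions
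have opposite signs. Their amplitudes absorb the smooth part of any error,
and with it all the obstructions to a localized solution. The ratio of their
frequencies remains free, and serves to fix the curvature-squared term.

Section 2 contains the statement, the proof and some examples. Section 3
discusses static fields, the physical meaning of zero action, and a
geometric consequence.

\subsection{Conventions. Function spaces}

We set $\hbar=c=1$, use the signature $(-,+,+,+)$, and take $R>0$ on
spheres. We write $\sqrt g=|\det g_{\mu\nu}|^{1/2}$ and
$\gamma^{\mu\nu}=g^{\mu\nu}$. Two cases are treated together.
\begin{itemize}
\item $d=4$: the fields depend on all four coordinates.
\item $d=3$ (stationary case): they depend only on $x^1,x^2,x^3$. Then
$\partial_0=0$, and integrals are per unit time.
\end{itemize}
In both cases tensor indices run from 0 to 3, and $D$ is a bounded open
convex subset of $\mathbb R^d$. We consider the actions
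\begin{equation}
S=\int d^dx\Big\{\sqrt g\,\big[F(R)+b_1R_{\mu\nu}R^{\mu\nu}
+b_2R_{\mu\nu\rho\tau}R^{\mu\nu\rho\tau}
+b_3R_{\mu\nu\rho\tau}{}^*\!R^{\mu\nu\rho\tau}\big]-F(0)\Big\},
\label{action}
\end{equation}
with $F$ smooth and $b_i$ constant. The last term subtracts the action of
flat space. Einstein gravity corresponds to $F=(R-2\Lambda)/16\pi G$ and
$b_i=0$.

We denote by $\|\cdot\|_s$ the norm of the Sobolev (Bessel potential) space
with $s$ derivatives in $L^8(\mathbb R^d)$, and by $H^s$ the closed subspace
of distributions supported in $\bar D$. Thus $\|\cdot\|_0$ is the $L^8$
norm. The sup norm is $\|\cdot\|_\infty$. We use the following standard facts
\cite{tay}. For $v$ supported in $\bar D$ and $d\le4$,
\begin{equation}
\|v\|_\infty\le C\|v\|_{3/4},\qquad
\|v\|_{-3/4}\le C\|v\|_{L^4},\qquad
\|\partial v\|_{L^{16}}^2\le C\|v\|_\infty\|v\|_2 .
\label{sob}
\end{equation}
The inclusion $H^s\subset H^{s'}$ is compact for $s>s'$, and $H^1$ is an
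algebra. A pseudodifferential operator of order $m$ (class $S^m_{1,0}$, with
compactly supported kernel) is bounded from $\|\cdot\|_s$ to
$\|\cdot\|_{s-m}$. Its commutator with $\partial^\alpha$ has order
$m+|\alpha|-1$.

\section{The universal zero modes}

\subsection{General features}

A {\it universal zero mode in $D$} is a smooth Lorentzian metric, equal to
$\eta$ outside $D$, for which (\ref{action}) vanishes for every $F$ and all
$b_1,b_2,b_3$. We shall obtain these modes from a more general result.

\begin{theorem}\label{main}
Let $g_0$ be a smooth Lorentzian metric on a neighbourhood of $\bar D$. Let
$f$ be a smooth function such that $\varphi=f-R[g_0]$ has compact support in
$D$, and let $c_0$ be a real number. There is a constant $M$ such that, for
every sufficiently large $\lambda$, some smooth Lorentzian metric $g$
satisfies:
\begin{itemize}
\item[(a)] $g=g_0$ outside $D$, and $\det g=\det g_0$ everywhere;
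\item[(b)] $R[g]=f$ everywhere;
\item[(c)] $\int_D d^dx\sqrt g\,R_{\mu\nu}R^{\mu\nu}=c_0$;
\item[(d)] $|g-g_0|\le M/\lambda$ and $|\partial g|\le M$ in $D$.
\end{itemize}
The Ricci tensor of $g$ is not identically zero in $D$.
\end{theorem}

\begin{corollary}\label{dense}
Let $g_0$ be a smooth Lorentzian metric equal to $\eta$ outside a compact
subset of $D$. Then $g_0$ is a uniform limit of non-flat universal zero
modes in $D$ if and only if
\begin{equation}
\int d^dx\,(\sqrt{g_0}-1)=0 .
\label{vol}
\end{equation}
In that case the modes can be chosen with $\sqrt g=\sqrt{g_0}$.
\end{corollary}

\begin{proof}
Taking $F$ constant and $b_i=0$ shows that every universal zero mode
satisfies (\ref{vol}). This condition passes to uniform limits.

Conversely, assume (\ref{vol}) and apply Theorem \ref{main} with $f=0$ and
$c_0=0$. The terms of (\ref{action}) containing $F$ add up to
$F(0)\int(\sqrt{g_0}-1)=0$, and the $b_1$ term vanishes by (c). Now enclose
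$D$ in a box and regard $g$ as a metric on a four-torus; if $d=3$, make time
periodic. The integral of
$\sqrt g\,(R_{\mu\nu\rho\tau}R^{\mu\nu\rho\tau}-4R_{\mu\nu}R^{\mu\nu}+R^2)$
is a multiple of the Euler characteristic, by the Gauss--Bonnet theorem for
indefinite metrics \cite{chern}. The $b_3$ integral is a multiple of the
Pontryagin number. Both numbers vanish for the torus, so the $b_2$ and $b_3$
terms vanish too.
\end{proof}

The proof of Theorem \ref{main} occupies Sections \ref{sR}--\ref{sRic}.

\subsection{Computation of $R$ at fixed $\sqrt g$}
\label{sR}

Put $u=\ln\sqrt g$. In the definition
\[
R=\gamma^{\mu\nu}\big(\partial_\rho\Gamma^\rho_{\mu\nu}
-\partial_\mu\Gamma^\rho_{\rho\nu}
+\Gamma^\rho_{\rho\tau}\Gamma^\tau_{\mu\nu}
-\Gamma^\rho_{\mu\tau}\Gamma^\tau_{\nu\rho}\big)
\]
we insert the identities
\begin{gather*}
\Gamma^\rho_{\rho\nu}=\partial_\nu u,\qquad
\gamma^{\mu\nu}\Gamma^\rho_{\mu\nu}
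=-\partial_\nu\gamma^{\rho\nu}-\gamma^{\rho\nu}\partial_\nu u,\\
\partial_\rho\gamma^{\mu\nu}
=-\Gamma^\mu_{\rho\tau}\gamma^{\tau\nu}-\Gamma^\nu_{\rho\tau}\gamma^{\mu\tau}.
\end{gather*}
This gives
\begin{equation}
R=-\partial_\mu\partial_\nu\gamma^{\mu\nu}
+\gamma^{\mu\nu}\Gamma^\rho_{\mu\tau}\Gamma^\tau_{\nu\rho}
-2\partial_\mu(\gamma^{\mu\nu}\partial_\nu u)
-\gamma^{\mu\nu}\partial_\mu u\,\partial_\nu u .
\label{R}
\end{equation}
We keep $u=\ln\sqrt{g_0}$ fixed. The last two terms then contain at most one
derivative of $\gamma$, and are linear in it.

From now on indices are moved with $g_0$. For a small symmetric tensor
$z^{\mu\nu}$ define
\begin{equation}
q(x,z)=\Big(\big[\det(1+g_0z)-\tr(g_0z)\big]^{-1/4}-1\Big)(\gamma_0+z).
\label{q}
\end{equation}
This is a smooth function which vanishes to second order at $z=0$. If $z$ is
traceless, that is $\tr(g_0z)=0$, then
\begin{equation}
\gamma=\gamma_0+z+q(x,z)
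\label{param}
\end{equation}
has the same determinant as $\gamma_0$. For such metrics (\ref{R}) becomes
\begin{equation}
R[g]-R[g_0]=-\partial_\mu\partial_\nu z^{\mu\nu}+\cQ(z),\qquad
\cQ(z)=-\partial_\mu\partial_\nu\big[q^{\mu\nu}(x,z)\big]+B(x,z,\partial z),
\label{RQ}
\end{equation}
where
\[
B=B_0(x,z)+B_1(x,z)\,\partial z+B_2(x,z)(\partial z,\partial z)
\]
has smooth coefficients and $B_0(x,0)=0$. By (\ref{sob}), $\cQ$ is a smooth
map from $H^1$ to $H^{-1}$. Its first two derivatives are bounded on sets
where $\|z\|_1$ is bounded and $\|z\|_\infty$ is small.

The quadratic form $B_2(x,0)$ comes only from the $\Gamma\Gamma$ term of
(\ref{R}). We evaluate it on $\partial_\rho z^{\mu\nu}=\xi_\rho P^{\mu\nu}$,
with $P$ traceless and $\xi_\mu P^{\mu\nu}=0$. The corresponding part of the
connection is
$\Gamma_{\rho\mu\nu}=-\frac12(\xi_\mu P_{\rho\nu}+\xi_\nu P_{\rho\mu}
-\xi_\rho P_{\mu\nu})$. Of the nine products in $\Gamma\Gamma$, only the
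three in which $\xi$ is contracted with $\xi$ survive, with signs $+,-,-$.
Hence
\begin{equation}
B_2(x,0)(\xi\otimes P,\xi\otimes P)
=-\tfrac14\,\xi_\rho\xi^\rho\,P_{\mu\nu}P^{\mu\nu}.
\label{back}
\end{equation}
In Riemannian signature this is the one-signed back-reaction used in
\cite{tw}. Here $P_{\mu\nu}P^{\mu\nu}$ can have either sign.

\subsection{Waves with back-reaction of either sign}
\label{sW}

At each point, the covectors with $\xi_0=0$ include an open set of spacelike
ones. We can therefore cover $\bar D$ by finitely many small balls $U_j$, and
choose for each label $A=(j,\pm)$ a constant covector $\xi_A$, with zero time
component, such that
\[
m_A=\gamma_0^{\mu\nu}\xi_{A\mu}\xi_{A\nu}>0\quad\hbox{on }\bar U_j .
\]
After a small perturbation, no two of the $\xi_A$ are parallel. The vectors
annihilated by $\xi_A$ form a Lorentzian three-space. In it we choose,
smoothly on $U_j$, an orthonormal pair $e_0$ (timelike) and $e_1$
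(spacelike), depending on $A$. Set
\[
P_{j,+}=\frac{2}{\sqrt{m_{j,+}}}\,(e_0\otimes e_1+e_1\otimes e_0),\qquad
P_{j,-}=\frac{2}{\sqrt{m_{j,-}}}\,(e_0\otimes e_0+e_1\otimes e_1).
\]
These tensors are traceless and transverse to $\xi_A$, and
\begin{equation}
m_A\,P_{A\,\mu\nu}P_A^{\mu\nu}=\mp8\qquad\hbox{for }A=(j,\pm).
\label{norm}
\end{equation}
Choose also $\zeta_j\in C_c^\infty(U_j)$ with $\sum_j\zeta_j^2=1$ on $\bar D$.

Let $D'\subset D$ be a nonempty compact set containing the support of
$\varphi$; it will be fixed in Section \ref{sFix}. Take
$\chi\in C_c^\infty(D)$ with $0\le\chi\le1$ and $\chi=1$ on $D'$. To a $C^2$
function $\sigma$ supported in $D'$ we associate the amplitudes
\begin{equation}
a_\pm=\chi\pm\tfrac14(\varphi+\sigma),\qquad\hbox{so that}\quad
a_+^2-a_-^2=\varphi+\sigma .
\label{amp}
\end{equation}
They are affine in $\sigma$, so no square root has to be taken. The numbers
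\begin{equation}
I_\pm=\sum_j\int d^dx\sqrt{g_0}\;\zeta_j^2\,m_{j,\pm}
\big(\chi\pm\tfrac14\varphi\big)^2
\label{I}
\end{equation}
are positive, because $\chi=1$ and $\varphi=0$ on the boundary of $D'$. Let
$\kappa_*=(I_-/I_+)^{1/2}$, and let $\kappa$ be a parameter in
$[\kappa_*/2,2\kappa_*]$. The frequencies are $\omega_{j,-}=\lambda$ and
$\omega_{j,+}=\kappa\lambda$, and the wave field is
\begin{equation}
W=W[\sigma]=\sum_{A=(j,\pm)}\frac{\zeta_j\,a_\pm}{\omega_A}\,P_A\,
\sin(\omega_A\,\xi_A\cdot x).
\label{W}
\end{equation}

It is important to distinguish two kinds of constants. The letter $C$ denotes
constants which depend only on $g_0$, $f$, $D$ and the choice of
$\xi_A,P_A,\zeta_j$. The symbols $O(\cdot)$ and $o(1)$ refer to
$\lambda\to\infty$. They may depend also on $D'$, $\chi$ and the parameters
$\delta,\delta',\varepsilon$ introduced below, but they are uniform in
$\kappa$ and in the unknown functions.

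\begin{lemma}\label{waves}
Let $\|\sigma\|_{C^2}\le1$ and let $\lambda$ be large. Then, pointwise,
\[
W=O(\lambda^{-1}),\qquad|\partial W|\le C,\qquad
\partial^2W=O(\lambda),\qquad\partial_\mu\partial_\nu W^{\mu\nu}=O(1).
\]
The error
$E(\sigma)=-\partial_\mu\partial_\nu W^{\mu\nu}+\cQ(W)-\varphi-\sigma$
satisfies
\[
\|E(\sigma)\|_{-1}=O(\lambda^{-1}),\qquad
\|E'(\sigma)\dot\sigma\|_{-1}=O(\lambda^{-1})\,\|\dot\sigma\|_{C^2}.
\]
\end{lemma}

\begin{proof}
We have $\partial W=Y+O(\lambda^{-1})$, where
\[
Y=\sum_A\zeta_ja_\pm\,\xi_A\otimes P_A\cos(\omega_A\xi_A\cdot x).
\]
Since $|a_\pm|\le1+\frac14(\|\varphi\|_\infty+1)$, the bound on $Y$ does not
depend on $\chi$ or $\kappa$. By transversality, no derivative falls on the
phase in $\partial_\mu W^{\mu\nu}$. The pointwise bounds follow, and also
$\partial_\mu W^{\mu\nu}=O(\lambda^{-1})$. Since $q$ is of second order,
$\partial[q(x,W)]=O(\lambda^{-1})$. The two double divergences in $E$ are
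therefore $O(\lambda^{-1})$ in $H^{-1}$.

Next, pointwise,
\[
B(x,W,\partial W)=B_1(x,0)Y+B_2(x,0)(Y,Y)+O(\lambda^{-1}).
\]
Expand the products of cosines. By (\ref{back}), (\ref{norm}) and
(\ref{amp}), the non-oscillating part is
$\sum_j\zeta_j^2(a_+^2-a_-^2)=\varphi+\sigma$. The rest is a finite sum of
terms $b(x)\cos(p\cdot x)$, with $b$ supported in $D$ and $O(1)$ in $C^1$.
Here $p$ is one of $\omega_A\xi_A$, $2\omega_A\xi_A$, or
$\omega_A\xi_A\pm\omega_{A'}\xi_{A'}$ with $A\ne A'$. As the $\xi_A$ are not
parallel, the Euclidean length of $p$ obeys $1/|p|=O(\lambda^{-1})$. The
identity
\[
b\cos(p\cdot x)={\rm div}\Big(\frac{b\,p}{|p|^2}\sin(p\cdot x)\Big)
-\frac{p\cdot\nabla b}{|p|^2}\sin(p\cdot x)
\]
shows that each such term is $O(\lambda^{-1})$ in $H^{-1}$.

Finally, differentiate this decomposition in the direction $\dot\sigma$. The
variations of $W$, $\partial W-Y$ and $\partial_\mu W^{\mu\nu}$ are
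$O(\lambda^{-1})\|\dot\sigma\|_{C^2}$. Those of $Y$, and of $b$ in $C^1$, are
$O(1)\|\dot\sigma\|_{C^2}$. The non-oscillating part still cancels exactly.
This gives the estimate for $E'$.
\end{proof}

\subsection{A localized inverse of the double divergence}

We use the following result of Costabel and McIntosh \cite{cm}. Let
$\beta\in C_c^\infty(D)$ have unit integral. There are pseudodifferential
operators $K^\mu$ of order $-1$, the components of Bogovski\u{\i}'s operator,
which preserve the property of being supported in $\bar D$ and satisfy
\begin{equation}
\partial_\mu K^\mu v=v-\beta\int d^dx\,v .
\label{bog}
\end{equation}
If $d=3$ we set $K^0=0$. We multiply these operators on both sides by a
cutoff equal to 1 near $\bar D$. This makes their kernels compactly supported
and does not change their action on $H^s$.

\begin{lemma}\label{inverse}
There are pseudodifferential operators $T$ and $Z$, of orders $-2$ and $-1$,
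which preserve support in $\bar D$ and have the following property. For $w$
supported in $\bar D$, the tensor $Tw$ is symmetric and traceless, and
\[
-\partial_\mu\partial_\nu(Tw)^{\mu\nu}=w+Zw .
\]
\end{lemma}

\begin{proof}
Let $X^{\mu\nu\rho}$ be the total symmetrization of $-K^\mu K^\nu K^\rho w$.
Applying (\ref{bog}) three times gives
$-\partial_\mu\partial_\nu\partial_\rho X^{\mu\nu\rho}=w$, up to a smoothing
operator acting on $w$. Put $V^\rho=g_{0\mu\nu}X^{\mu\nu\rho}$ and
\[
U^{\mu\nu\rho}=X^{\mu\nu\rho}+\tfrac16\big(\gamma_0^{\mu\rho}V^\nu
+\gamma_0^{\nu\rho}V^\mu-2\gamma_0^{\mu\nu}V^\rho\big).
\]
The added term has zero totally symmetric part, so $U$ and $X$ have the same
triple divergence. Moreover
$g_{0\mu\nu}U^{\mu\nu\rho}=V^\rho+\frac16(1+1-8)V^\rho=0$. Define
\begin{equation}
(Tw)^{\mu\nu}=\partial_\rho U^{\mu\nu\rho}
+\tfrac14\gamma_0^{\mu\nu}(\partial_\rho g_{0\tau\tau'})U^{\tau\tau'\rho}.
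\label{T}
\end{equation}
Its trace is $\partial_\rho(g_{0\mu\nu}U^{\mu\nu\rho})=0$. The second term of
(\ref{T}) has order $-3$, so its double divergence has order $-1$ and can be
included in $Z$.
\end{proof}

We also need a smoothing operator. We may assume that $D$ contains the ball
of radius $r$ about the origin. For $0<\varepsilon\le1/2$, let $Jv$ be the
convolution of $v(x/(1-\varepsilon))$ with a standard mollifier of radius
$\varepsilon r/2$. By convexity, $J$ maps $H^s$ to smooth functions supported
in a fixed compact subset of $D$, and
\[
\|Jv\|_{C^k}\le C_{\varepsilon,k}\|v\|_{-1}.
\]
On each $H^s$ the operators $J$ are bounded uniformly in $\varepsilon$, and
they converge strongly to the identity as $\varepsilon\to0$. Strong
convergence is uniform on compact sets, and the Sobolev inclusions are
compact. Hence
\begin{equation}
\|(1-J)v\|_{-1}\le\theta\|v\|_{-3/4},\qquad
\|(1-J)v\|_{-5/4}\le\theta\|v\|_{-1},
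\label{theta}
\end{equation}
with $\theta=\theta(\varepsilon)\to0$ as $\varepsilon\to0$.

\subsection{Exact solution of $R=f$}
\label{sFix}

Let $D'$ be the union of the support of $\varphi$ and the compact set which
supports the range of $J$. We look for a metric of the form (\ref{param})
with
\[
z=W[\sigma]+Tw ,
\]
where $w\in H^{-1}$ and $\sigma$ is a $C^2$ function supported in $D'$. By
(\ref{RQ}) and Lemma \ref{inverse},
\begin{equation}
R[g]-f=w+\sigma+N(w,\sigma),\qquad
N=E(\sigma)+Zw+\cQ(W+Tw)-\cQ(W).
\label{N}
\end{equation}
Thus $R[g]=f$ at any fixed point of the map
\begin{equation}
\Phi(w,\sigma)=\big(-(1-J)N,\;-JN\big).
\label{Phi}
\end{equation}
In words, the waves correct the smooth part of the error and $T$ corrects the
rest.

\medskip\noindent{\it (i) Contraction}

With $0<\delta,\delta'\le1$ to be chosen, we use the norm
\[
\tn{(w,\sigma)}=\|w\|_{-1}+\delta^{-1}\|w\|_{-5/4}+\delta'\|\sigma\|_{C^2}
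\]
and work in the closed ball of radius $\lambda^{-1/2}$. For large $\lambda$,
throughout this ball,
\[
\|\sigma\|_{C^2}\le1,\qquad\|Tw\|_1=o(1),\qquad
\|z\|_\infty=o(1),\qquad\|z\|_1\le C .
\]
Take a direction with $\tn{(\dot w,\dot\sigma)}\le1$, and let $\dot W$ be the
variation of $W$. The variation of $N$ is $\dot N=N_1+N_2+N_3$, where
\begin{align*}
N_1&=-\partial_\mu\partial_\nu\big[q_z(x,z)\,T\dot w\big]^{\mu\nu},\\
N_2&=Z\dot w+B_z\,T\dot w+B_{\partial z}\,\partial T\dot w,\\
N_3&=E'(\sigma)\dot\sigma+\big[\cQ'(W+Tw)-\cQ'(W)\big]\dot W .
\end{align*}
Subscripts on $q$ and $B$ denote partial derivatives.

By (\ref{sob}), $\|T\dot w\|_\infty\le C\|\dot w\|_{-5/4}\le C\delta$, while
$\|T\dot w\|_1\le C$. Since $q_z(x,0)=0$,
\[
\|N_1\|_{-1}\le C\|z\|_\infty\|T\dot w\|_1+C\|z\|_1\|T\dot w\|_\infty
\le C\delta+o(1).
\]
Next, $|B_z|\le C(1+|\partial z|)^2$ and
$|B_{\partial z}|\le C(1+|\partial z|)$. H\"older's inequality and
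(\ref{sob}) give
\[
\|N_2\|_{-3/4}\le C\|N_2\|_{L^4}\le C .
\]
Finally $\|\dot W\|_1=O(1)$. Lemma \ref{waves} and the bound on $\cQ''$ give
\[
\|N_3\|_{-1}\le O(\lambda^{-1})+C\|Tw\|_1\|\dot W\|_1=o(1).
\]
In particular $\|\dot N\|_{-1}\le C$. Combining these estimates with
(\ref{theta}), we obtain
\begin{equation}
\tn{\dot\Phi}\le(C\delta+C\theta)+C\theta/\delta
+C\delta'C_{\varepsilon,2}+o(1).
\label{contr}
\end{equation}
The first three contributions correspond to the three parts of the norm.

The constant $C$ does not depend on $\delta,\varepsilon,\delta'$ or $\chi$.
We choose first $\delta$, then $\varepsilon$ (which fixes $D'$, and with it
$\chi$ and the range of $\kappa$), then $\delta'$, and finally $\lambda$
large, so that (\ref{contr}) is at most $1/2$. By Lemma \ref{waves},
$\tn{\Phi(0,0)}=O(\lambda^{-1})$. Hence $\Phi$ maps the ball into itself and
is a contraction. The iterates $(w_n,\sigma_n)=\Phi^n(0,0)$ converge to a
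fixed point $(w,\sigma)$, and uniformly in $n$
\begin{equation}
\tn{(w_n,\sigma_n)}=O(\lambda^{-1}),\qquad\|z_n\|_\infty=O(\lambda^{-1}).
\label{small}
\end{equation}
Since $\Phi$ depends continuously on $\kappa$, so does its fixed point.

\medskip\noindent{\it (ii) Smoothness}

Every iterate is smooth and supported in $\bar D$. The functions $\sigma_n$
are bounded in every $C^k$, because $J$ is smoothing. Expanding the
derivatives of $q$ in (\ref{N}), we can write the recursion for $w_n$ as
\begin{equation}
w_{n+1}=q_z(x,z_n)\cdot\partial^2z_n-\tilde B(x,z_n,\partial z_n)-Zw_n
+\partial_\mu\partial_\nu W_n^{\mu\nu}+\varphi+\sigma_n-\sigma_{n+1}.
\label{rec}
\end{equation}
Here $W_n=W[\sigma_n]$, the dot denotes a contraction, and $\tilde B$ has the
same form as $B$.

We first estimate (\ref{rec}) in $L^8$. By (\ref{small}) and Lemma
\ref{waves}, the first term has norm at most
$O(\lambda^{-1})\big(O(\lambda)+C\|w_n\|_0\big)$. The second is pointwise at
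most $C(1+|\partial Tw_n|^2)$, and (\ref{sob}) gives
\[
\|\partial Tw_n\|_{L^{16}}^2\le C\|Tw_n\|_\infty\|Tw_n\|_2
=O(\lambda^{-1})\|w_n\|_0 .
\]
The remaining terms are $O(1)$. Thus
$\|w_{n+1}\|_0\le O(\lambda^{-1})\|w_n\|_0+O(1)$, and for large $\lambda$
\begin{equation}
\sup_n\|w_n\|_0=O(1).
\label{L8}
\end{equation}

Now fix $\lambda$, and suppose that the $w_n$ are bounded in $H^{k-1}$ for
some $k\ge1$. Then the $z_n$ are bounded in $H^{k+1}$, hence in $C^k$. Apply
$\partial^\alpha$, with $|\alpha|=k$, to (\ref{rec}). The result is
$q_z\cdot\partial^2T\partial^\alpha w_n$ plus terms of three kinds:
\begin{itemize}
\item derivatives of $W_n$, $\sigma_n$, $\sigma_{n+1}$ and $\varphi$, with
bounded coefficients;
\item $\partial^\alpha Zw_n$ and
$q_z\cdot\partial^2[\partial^\alpha,T]w_n$, which involve operators of order
$k-1$;
\item products of derivatives of $z_n$ with bounded coefficients, of total
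order at most $k+2$, in which each factor has order at most $k+1$.
\end{itemize}
In the last case at most one factor has order $k+1$, and the others are
uniformly bounded. All these terms are therefore bounded in $L^8$. The
leading term has norm at most $C\|z_n\|_\infty\|\partial^\alpha w_n\|_0$,
with $C$ independent of $k$. So, for $\lambda$ above a threshold which does
not depend on $k$,
\[
\|\partial^\alpha w_{n+1}\|_0\le\tfrac12\|\partial^\alpha w_n\|_0
+C_{k,\lambda}.
\]

By induction the iterates are bounded in every $H^k$, uniformly in $\kappa$.
The fixed point is thus smooth on $\mathbb R^d$ and supported in $\bar D$. By
interpolation it depends continuously on $\kappa$ in every $C^k$. This proves
(a) and (b). Passing to the limit in (\ref{small}) and (\ref{L8}) gives
$z=O(\lambda^{-1})$ and $\|Tw\|_2=O(1)$. Hence $\partial z=O(1)$ pointwise,
which proves (d).

\subsection{Adjusting the $R_{\mu\nu}R^{\mu\nu}$ term}
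\label{sRic}

We now have a solution for each $\kappa\in[\kappa_*/2,2\kappa_*]$. The bounds
just obtained show that $\partial^2\gamma=\partial^2W+O(1)$ in $L^8(D)$.
Therefore, in the same norm,
\[
\partial_\rho\partial_\tau g_{\mu\nu}
=\sum_A\omega_A\,\zeta_ja_\pm\,\xi_{A\rho}\xi_{A\tau}P_{A\,\mu\nu}
\sin(\omega_A\xi_A\cdot x)+O(1).
\]
We insert this into
\[
R_{\mu\nu}=\tfrac12\gamma^{\rho\tau}\big(
\partial_\rho\partial_\mu g_{\tau\nu}+\partial_\rho\partial_\nu g_{\tau\mu}
-\partial_\mu\partial_\nu g_{\rho\tau}
-\partial_\rho\partial_\tau g_{\mu\nu}\big)+O(|\partial g|^2).
\]
Since $P_A$ is transverse and traceless, only the fourth term contributes at
order $\lambda$:
\begin{equation}
R_{\mu\nu}=-\tfrac12\sum_A\omega_A\,\zeta_ja_\pm\,m_A\,P_{A\,\mu\nu}
\sin(\omega_A\xi_A\cdot x)+O(1)\qquad\hbox{in }L^8(D).
\label{ric}
\end{equation}

Square this expression and integrate it. Replacing $g$ by $g_0$ in the
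contraction costs $O(\lambda)$. So does setting $\sigma=0$ in $a_\pm$, by
(\ref{small}). Each oscillating term is $O(\lambda)$ after one integration by
parts, as in Lemma \ref{waves}. By (\ref{norm}), the non-oscillating part
coming from the wave $(j,\pm)$ is $\mp\omega_A^2\zeta_j^2a_\pm^2m_A$. We find
\begin{equation}
\int_Dd^dx\sqrt g\,R_{\mu\nu}R^{\mu\nu}
=\lambda^2\big(I_--\kappa^2I_+\big)+O(\lambda).
\label{tune}
\end{equation}
The leading term is $\frac34\lambda^2I_-$ at $\kappa=\kappa_*/2$ and
$-3\lambda^2I_-$ at $\kappa=2\kappa_*$. The left-hand side is continuous in
$\kappa$. For large $\lambda$ it therefore takes the value $c_0$, which
proves (c).

The same computation, applied to the sum of the squares of the components of
(\ref{ric}), gives a positive multiple of $\lambda^2$ plus $O(\lambda)$. So
the Ricci tensor does not vanish identically. The proof of Theorem
\ref{main} is complete. \hfill$\Box$

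\subsection{Examples}

\noindent{\it (i) Closed-form modes of the Einstein and cosmological terms}

If the curvature-squared terms are left out, there is an elementary family.
Let $k$ be a constant null vector and $H\in C_c^\infty(D)$ an arbitrary
function, and put
\[
g_{\mu\nu}=\eta_{\mu\nu}+Hk_\mu k_\nu,\qquad
\gamma^{\mu\nu}=\eta^{\mu\nu}-Hk^\mu k^\nu,\qquad\sqrt g=1 .
\]
Each term of $\gamma\Gamma\Gamma$ in (\ref{R}) contains at least four factors
$k$ and only two gradients of $H$. It therefore contains $k\cdot k$ and
vanishes. Thus $R=(k\cdot\partial)^2H$ exactly, an instance of the known
linearity of Kerr--Schild metrics \cite{gg}. This is a total derivative, so
the action vanishes for all $G$, $\Lambda$ and $H$. These metrics are not
universal zero modes, because $\int R^2>0$ unless $H=0$.

\medskip\noindent{\it (ii) Universal modes with arbitrary redshift}

Take $d=3$, let $D$ be a ball, and for any $\psi\in C_c^\infty(D)$ put
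\[
g_0=-e^{2\psi}dt^2+e^{-2\psi/3}\,d{\bf x}^2 .
\]
Here $\sqrt{g_0}=1$, so Corollary \ref{dense} applies. We obtain stationary
universal zero modes in which a clock at rest at ${\bf x}$ runs, relative to
a clock outside $D$, at a rate as close as we wish to $e^{\psi({\bf x})}$.
This ratio is the norm of the Killing vector $\partial_t$, so it is not a
coordinate effect. It can be 2, or $10^{10}$. For comparison, the heaviest
dipole quoted in \cite{mod00} has $r_{Schw.}/r\sim10^{-23}$.

The action of these modes vanishes per unit time, so their duration is
unlimited. Letting $\psi$ have compact support in time too, and taking $d=4$,
gives modes which are switched on and off. Their action is exactly zero, with
no adiabatic approximation.

\subsection{Cosmological, $R^2$ and higher terms}
\label{sHigh}

The modes of example (ii) have $\sqrt g\equiv1$. A vacuum term
$\int\sqrt g\,\Lambda(x)$ therefore has its flat-space value even when
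$\Lambda$ depends on position. They also have $R\equiv0$, so every term
containing a factor $R$, such as $R\,\Box R$, vanishes.

If $g(x)$ is a universal zero mode in $D$, then $g(x/L)$ is one in $LD$ for
every $L>0$. Indeed each of the defining integrals is merely multiplied by a
power of $L$. The amplitude is unchanged, while the curvature and each of its
derivatives tend to zero as $L\to\infty$. These modes thus have no connection
with the Planck scale.

Terms of higher order, such as the cube of the Riemann tensor, are not
covered by (\ref{action}). For any given theory they can be cancelled as
well.

\begin{proposition}\label{higher}
Let ${\cal L}$ be a scalar polynomial in the curvature and its covariant
derivatives, each term of which contains at least four derivatives of the
metric. Let $g$ be one of the modes constructed in Corollary \ref{dense}. For
every sufficiently large $L$ there is a metric $g'$, equal to $\eta$ outside
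$D$, with $g'-g=O(L^{-2})$ in every $C^k$, such that $g'(x/L)$ is an exact
zero of
\[
\int d^dx\Big\{\sqrt g\Big[\frac{R-2\Lambda}{16\pi G}+{\cal L}\Big]
+\frac{\Lambda}{8\pi G}\Big\}.
\]
\end{proposition}

\begin{proof}
The Ricci tensor of $g$ is traceless and not identically zero. So there is a
smooth $g$-traceless tensor $z$, compactly supported in $D$, with
$\int\sqrt g\,R_{\mu\nu}z^{\mu\nu}\ne0$. Let $g_t$ be the metric
(\ref{param}) built from $tz$, with $g$ in the role of $g_0$. It has the same
volume element as $g$, so the $\Lambda$ terms cancel. The function
${\cal A}(t)=\int\sqrt g\,R[g_t]$ satisfies ${\cal A}(0)=0$ and
${\cal A}'(0)=\int\sqrt g\,R_{\mu\nu}z^{\mu\nu}\ne0$. Under the dilation, a
term with $m$ derivatives scales as $L^{d-m}$. The action of $g_t(x/L)$ is
therefore
\[
L^{d-2}\big[{\cal A}(t)/16\pi G+O(L^{-2})\big],
\]
uniformly for small $t$. This is continuous in $t$ and changes sign in an
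interval $|t|\le{\rm const}\cdot L^{-2}$.
\end{proof}

\section{Discussion}

\subsection{Why static fields are not enough}

The configurations of \cite{mod00,mod07,mod19,mod20,mod21} are static. Our
waves of type $+$ mix a timelike and a spacelike direction, and the resulting
metrics are at best stationary. This cannot be avoided, as a conformal
argument familiar from the study of static spacetimes shows.

\begin{proposition}
Let $g=-e^{2\psi}dt^2+h$ be smooth and static, with $h$ a Riemannian metric
on $\mathbb R^3$. Suppose that $g=\eta$ outside a bounded spatial region and
that $R[g]\equiv0$. Then $g$ is flat. In particular, a static universal zero
mode is flat.
\end{proposition}

\begin{proof}
We have $R[g]=R[h]-2\Delta_h\psi-2|\nabla\psi|_h^2$. The three-metric
$\hat h=e^\psi h$ therefore has scalar curvature
\[
R[\hat h]=e^{-\psi}\big(R[h]-2\Delta_h\psi-\tfrac12|\nabla\psi|_h^2\big)
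=\tfrac32\,e^{-\psi}|\nabla\psi|_h^2\ge0 .
\]
It is complete, and it has zero mass because it is Euclidean outside a
compact set. An asymptotically flat three-metric with these properties is
flat, by the positive mass theorem \cite{sy}. Hence $\nabla\psi=0$, so
$\psi=0$ and $h$ is flat. Finally, the choice $F=R^2$, $b_i=0$ shows that a
universal zero mode has $R\equiv0$.
\end{proof}

An $R^2$ term thus detects every regular, localized, static fluctuation. This
ceases to be true as soon as components $g_{0i}$ are allowed.

The notion of convergence in Corollary \ref{dense} is also essentially the
best possible. By (d) and interpolation, the modes converge to $g_0$ in every
H\"older norm of exponent less than 1. If they converged in $C^1$, we could
pass to the limit in (\ref{R}) in the sense of distributions, and we would
get $R[g_0]=0$.

\subsection{What zero action does and does not imply}

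In \cite{mod00} a fluctuation is regarded as unsuppressed when $|S|\ll1$, and
a large or scale-dependent $\Lambda$ is proposed as a cutoff. Our results do
not contradict the estimates made there for particular dipoles. They do show
that this mechanism cannot remove large zero modes as a class. Whatever the
values of $\Lambda$ and of the quadratic couplings, every localized geometry
satisfying (\ref{vol}) is uniformly close to one with $S=0$.

We take this as evidence that $|S|\ll1$ is too weak a criterion for deciding
which fluctuations are probable. Zero modes need not be stationary points of
the action, as Modanese also noted \cite{mod00b}. Consider the family $g_t$
of Section \ref{sHigh} in the Einstein theory, with $d=4$. Since
${\cal A}'(0)\ne0$, repeated integration by parts gives
\[
\int dt\,v(t)\exp\big[iL^2{\cal A}(t)/16\pi G\big]
=O\big((G/L^2)^k\big)\qquad\hbox{for every }k,
\]
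for any smooth weight $v$ supported close enough to $t=0$. Along this family,
a macroscopic zero mode is cancelled by its neighbours. This is a statement
about a one-parameter integral only. We have not evaluated the functional
integral, and we do not claim that the modes have observable effects.

\subsection{Prescribed scalar curvature on Lorentzian manifolds}

Since Theorem \ref{main} is both local and exact, it can be applied one
coordinate ball at a time.

\begin{corollary}
Let $g_0$ be a smooth Lorentzian metric on a four-manifold, let $f$ be any
smooth function, and let $\epsilon$ be a positive continuous function. There
is a smooth Lorentzian metric $g$ with $R[g]=f$, with the volume element of
$g_0$, and with $|g-g_0|<\epsilon$ in a fixed auxiliary norm.
\end{corollary}

\begin{proof}
If there is a boundary, extend the data slightly beyond it. Take a locally
finite cover by relatively compact coordinate balls $D_i$, $i\ge1$, and write
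$f-R[g_0]=\sum_i\varphi_i$ with $\varphi_i\in C_c^\infty(D_i)$. By Theorem
\ref{main} we can pass from $g_{i-1}$ to a metric $g_i$ with
$R[g_i]=R[g_{i-1}]+\varphi_i$ and the same volume element. The change is
confined to $D_i$ and can be made smaller than
$2^{-i-1}\min_{\bar D_i}\epsilon$. Near any point only finitely many steps
alter the metric, so the limit is smooth and has the stated properties.
\end{proof}

For small $\epsilon$ the segment from $g_0$ to $g$ consists of Lorentzian
metrics. Every homotopy class of Lorentzian metrics therefore contains one
with scalar curvature $f$. Nardmann \cite{nar} proved this in four dimensions
for compact connected orientable manifolds with nonempty boundary,
time-orientable metrics, and $f$ positive somewhere. None of these hypotheses
is needed.

The argument extends to any dimension $n\ge3$ and any indefinite signature.
Changing the sign of $g$ if necessary, we may assume that there are at least
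two spacelike directions and one timelike direction. This is all that the
choice of $\xi_A,e_0,e_1$ requires, once the condition on the time component
of $\xi_A$ is dropped. One then replaces $1/4$ by $1/n$ in (\ref{q}) and
(\ref{T}), $1/6$ by $1/(2n-2)$ in the definition of $U$, and the Lebesgue
exponents $4,8,16$ by $n,2n,4n$.

\section{Conclusions}

We have shown that the gravitational action has exact, smooth, localized zero
modes of arbitrary strength and size. They are common to all $F(R)$ and
curvature-squared theories, with any cosmological constant. Conservation of
the total four-volume is the only constraint on the geometries which they
approximate. They can be stationary but not static. After a small adjustment,
at a sufficiently large scale, they survive the addition of any given
polynomial higher-order term.

The modes are obtained from a convergent iteration rather than in closed
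form, and we have not estimated numerically how large $\lambda$ must be.
Whether fluctuations of this size matter in the quantum theory is a question
about the measure and about interference between neighbouring metrics. It
cannot be settled by adding a cosmological or curvature-squared term and
asking which metrics still have small action.

\end{document}
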